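\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the $L^q$--$L^p$ norm of the Riesz projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the extremal problem for the Riesz projection from $L^q$ to $L^p$ when $4(1-1/q)<p<q\le\infty$. This is the whole region between the contractive range of Fu and Li and the diagonal treated by Hollenbeck and Verbitsky. The norm is given by the unique solution of an explicit boundary value problem for a starlike function. It is attained, and every extremal function is obtained from a single real-analytic one by means of inner functions.
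\end{abstract}

\maketitle

\section{The main result}

Write $\D$ for the unit disc, $\T$ for its boundary, and $\|\cdot\|_p$ for the $L^p$ norm (a quasi-norm if $p<1$) with respect to normalized arc length $dm$. The Riesz projection $\mathcal P$ deletes the negative Fourier coefficients of a function on $\T$. For $1<q\le\infty$ we denote the conjugate exponent by $q'$, and for $0<p<\infty$ we put
\[
N(q,p):=\sup\big\{\|\mathcal Pf\|_p:\ \|f\|_q\le1\big\}.
\]
This number is finite precisely when $p\le q$. A nonzero $f\in L^q$ is \emph{extremal} if $\|\mathcal Pf\|_p=N(q,p)\|f\|_q$.

Our question is: \emph{what is $N(q,p)$, and which functions are extremal?} The norm is known at both ends of the range of $p$. Hollenbeck and Verbitsky \cite{HV} proved that $N(q,q)=\csc(\pi/q)$. The off-diagonal problem was taken up by Marzo and Seip \cite{MS}, who showed that $N(\infty,p)=1$ exactly for $p\le4$. Brevig, Ortega-Cerd\`a, Seip, and Zhao \cite{BOSZ} found that $N(q,p)>1$ for $p>4/q'$ and conjectured that $N(q,4/q')=1$. Fu and Li \cite{FL} have now proved this conjecture. For $q\ne2$, the extremal functions in their inequality are the multiples of inner functions \cite{ABL,CM}.

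As noted in \cite{ABL}, very little has been known in the remaining range
\begin{equation}\label{eq:range}
1<q\le\infty,\qquad 4/q'<p<q,
\end{equation}
which is nonempty for every $q\neq2$. We treat all of it. Define $\rho_0\in(0,1)$ and $r>0$ by
\[
\rho_0^2:=1-\frac4{pq'},\qquad \frac1r:=\frac1p-\frac1q .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. There is exactly one triple $(g,\varphi,v)$ of functions analytic on $\overline\D$ such that $g$ and $\varphi$ have no zeros on $\overline\D$, $v$ is injective on $\overline\D$, $g(0)>0$, $v(0)=0$, $v'(0)>0$, and
\begin{equation}\label{eq:system}
\overline g\varphi=|g|^p+\overline v=|\varphi|^{q'}-v,
\qquad |v|>\rho_0|g\varphi|\qquad\text{on }\T .
\end{equation}
The function $v$ is starlike, with $\re(zv'/v)>0$ on $\T$, and
\[
N(q,p)=\|g\|_p^{1-p/q}.
\]
If $f_0:=|\varphi|^{q'-2}\varphi$, then the extremal functions are precisely
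\begin{equation}\label{eq:extremals}
f=c\,I\cdot(f_0\circ J),
\end{equation}
where $c\ne0$ is a constant and $I,J$ are inner functions such that $zI$ divides $J$. For these functions, $\mathcal Pf=c\,I\cdot(g\circ J)$.
\end{theorem}

Unimodular constants count as inner functions here. We do not obtain a closed formula for $N(q,p)$. As with the sharp Gagliardo--Nirenberg inequalities, the constant is expressed through a uniquely determined ground state. Its behavior at the edge of the contractive range can, however, be computed explicitly.

\begin{corollary}\label{cor:edge}
As $(q,p)$ tends within \eqref{eq:range} to a point $(q_0,4/q_0')$ with $1<q_0\le\infty$ and $q_0\ne2$,
\[
N(q,p)=1+\frac r4\Big(1-\frac4{pq'}\Big)^2+O(\rho_0^5).
\]
In particular, $N(\infty,p)-1\sim(p-4)^2/16$ as $p\downarrow4$.
\end{corollary}

The proof belongs to Cole's method of subharmonic minorants \cite{Gam,HKV}. We start from the function $G$ of Fu and Li and use their computation of its Laplacian. In the range \eqref{eq:range} this function is no longer subharmonic, but an outer function construction shows that passing to its largest subharmonic minorant loses nothing. The closest precedent for this part of the argument is the work of Andersson, Bampouras, and Llinares \cite{ABL} on the backward shift. For finite exponents they describe the extremal functions of that operator through least superharmonic majorants and covering maps, and they prove univalence when the two exponents are equal and at least $3$. Special superharmonic functions are also used in \cite{GO} for off-diagonal weak type estimates of the Hilbert transform.

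The main new ingredient is a second subharmonic function, constructed in Section \ref{sec:key}. It gives both starlikeness and uniqueness, for all exponents at once.

\section{The proof of Theorem \ref{thm:main}}

The case $q=\infty$ will follow by duality, so we assume $q<\infty$ unless stated otherwise. Set
\[
P:=p/2,\qquad Q:=q/2,\qquad \lambda:=p/q<1,
\]
and let $\partial,\bar\partial$ be the Wirtinger derivatives. Following \cite{FL}, define
\[
F(x,\zeta):=\lambda\frac{|x+\zeta|^{q}}{x^{Q}}+1-\lambda-x^P,
\qquad G(\zeta):=\inf_{x>0}F(x,\zeta).
\]
Then $G(0)=0$. Taking $x=|a|^2$ when $a\ne0$, we get
\begin{equation}\label{eq:pointwise}
\lambda|a+\overline b|^q+1-\lambda-|a|^p\ge G(ab),\qquad a,b\in\C .
\end{equation}

We have
\[
F_x=Px^{P-1}\big(x^{-P-Q}|x+\zeta|^{q-2}(x^2-|\zeta|^2)-1\big),
\]
where the first term in parentheses is $0$ if $x=-\zeta$. Hence $x$ is a critical point of $F(\cdot,\zeta)$ if and only if $\tau:=\zeta/x$ lies in $\D$ and
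\begin{equation}\label{eq:critical}
x^{Q-P}|1+\tau|^{q-2}(1-|\tau|^2)=1 .
\end{equation}
This equation defines $x=x(\tau)$ and $\zeta(\tau)=\tau x(\tau)$ for $\tau\in\D$.

\begin{lemma}\label{lem:G}
There are compact sets $K\subset E$, with $K$ connected and $0\in K$, for which the following hold.
\begin{enumerate}
\item[(i)] The map $\tau\mapsto\zeta(\tau)$ is a real-analytic diffeomorphism of the annulus $\rho_0<|\tau|<1$ onto $\C\setminus K$. If $x_+(\zeta)$ is the corresponding critical point, then $G_+(\zeta):=F(x_+(\zeta),\zeta)$ satisfies $\Delta G_+>0$.
\item[(ii)] For $\zeta\notin E$, the only minimizer of $F(\cdot,\zeta)$ is $x_+(\zeta)$. Thus $G=G_+$ off $E$.
\item[(iii)] Every subharmonic minorant of $G$ is strictly less than $G$ on $E$.
\item[(iv)] $G$ has a largest subharmonic minorant $U$. Both $G$ and $U$ are continuous and $O(1+|\zeta|^Q)$, they agree outside a compact set, and $U$ is harmonic on $\{U<G\}$.
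\end{enumerate}
\end{lemma}

For $\zeta\notin K$ let $x=x_+(\zeta)$ and $\tau=\zeta/x$. Since $F_x=0$ there, \eqref{eq:critical} gives
\begin{equation}\label{eq:eta}
\eta:=\frac{\partial G_+}{P}=x^{P-1}\frac{1+\overline\tau}{1-|\tau|^2}.
\end{equation}
Put
\[
v:=\zeta\eta,\qquad A:=x\eta,\qquad X:=x^P,\qquad
Y:=x^Q|1+\tau|^q=X\frac{|1+\tau|^2}{1-|\tau|^2}.
\]
Substitution yields
\begin{equation}\label{eq:identities}
\begin{gathered}
A=X+\overline v=Y-v,\qquad v=\tau A,\qquad |A|^2=X^{2/p}Y^{2/q'},\\
G_+=\lambda Y+1-\lambda-X .
\end{gathered}
\end{equation}

We call $(W,V)$ a \emph{matching pair} if $W$ is a bounded domain containing $K$, the real function $V$ is harmonic in $W$, and $V$, $\partial V$ extend continuously to $\overline W$ with
\[
V=G_+\quad\text{and}\quad\partial V=\partial G_+\qquad\text{on the boundary of }W.
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
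Let $(W,V)$ be a matching pair.
\begin{enumerate}
\item[(i)] If $\partial V=\partial G_+$ at a point of $W\setminus K$, then $V<G_+$ at that point.
\item[(ii)] Suppose that every disc centered on $\partial W$ meets $\C\setminus W$ in a set of positive area. Then $W$ is simply connected. If $\psi:\D\to W$ is a Riemann map with $\psi(0)=0$, then $\psi$ and $\eta:=P^{-1}(\partial V)\circ\psi$ are analytic on $\overline\D$ and $\re\eta>0$ there. Moreover, $v:=\psi\eta$ satisfies $\re(zv'/v)>0$ on $\T$.
\end{enumerate}
\end{lemma}

The two lemmas are proved in Sections \ref{sec:G} and \ref{sec:key}. We first derive the theorem from them.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} By Lemma \ref{lem:G}, $U$ is harmonic near $K$. Let $\Omega$ be the component of $\C\setminus\operatorname{supp}\Delta U$ containing $K$. It is bounded, because $U=G_+$ near infinity. On $\partial\Omega$ we have $U=G$, so $\partial\Omega$ does not meet $E$.

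Off $E$ the obstacle $G$ is smooth. By the standard regularity theorem for the obstacle problem \cite{Caf}, $U$ is locally $C^{1,1}$ there. Consequently $\partial U=\partial G_+$ wherever $U=G$, and $(\Omega,U)$ is a matching pair. Lemma \ref{lem:key}(i) then shows that
\begin{equation}\label{eq:strict}
U<G\quad\text{throughout }\Omega .
\end{equation}
The area hypothesis of Lemma \ref{lem:key}(ii) also holds. Otherwise $\Delta U$ would vanish almost everywhere near some point of $\partial\Omega$, and the $C^{1,1}$ function $U$ would be harmonic near that point.

Take $\psi,\eta,v$ from Lemma \ref{lem:key}(ii), rotating the variable so that $v'(0)>0$. The function $v$ has a single zero and $\arg v$ is strictly increasing on $\T$, so $v$ is injective on $\overline\D$. Let $g$ be the outer function with $g(0)>0$ and
\[
|g|^2=x_+\circ\psi\quad\text{on }\T .
\]
The right side is positive and real-analytic, so $g$ is analytic and zero-free on $\overline\D$. Put $\varphi:=\eta g$. On $\T$, \eqref{eq:identities} gives $\overline g\varphi=A$, $|g|^p=X$, and $|\varphi|^{q'}=Y$. Hence \eqref{eq:system} holds.

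\emph{The norm.} For $f\in L^q$ write $f=a+\overline b$ with $a=\mathcal Pf\in H^q$ and $b\in zH^q$, and set
\[
\mathcal E(f):=\lambda\|f\|_q^q+1-\lambda-\|\mathcal Pf\|_p^p .
\]
The function $U\circ(ab)$ is subharmonic in $\D$. Since $ab\in H^Q$, the radial maximal theorem and the growth bound on $U$ show that its circular means converge to its mean over $\T$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:chain}
\mathcal E(f)\ge\int_\T G(ab)\,dm\ge\int_\T U(ab)\,dm\ge U(0).
\end{equation}

Let $h:=v/\varphi=\psi/g$. Then $h(0)=0$, and \eqref{eq:system} gives $f_0=g+\overline h$. For $f=f_0$ we therefore have $ab=\psi$ and $|a|^2=x_+\circ\psi$, and all three inequalities in \eqref{eq:chain} are equalities. Thus $f_0$ minimizes $\mathcal E$.

If $\|\mathcal Pf\|_p=n\|f\|_q$ with $f\neq0$ and $n>0$, then $\min_{c>0}\mathcal E(cf)=(1-\lambda)(1-n^r)$. It follows that the extremal functions are the nonzero multiples of the minimizers of $\mathcal E$, and that
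\begin{equation}\label{eq:normU}
N(q,p)^r=1-\frac{U(0)}{1-\lambda}.
\end{equation}
Integrating \eqref{eq:system} gives $\|f_0\|_q^q=\|\varphi\|_{q'}^{q'}=\|g\|_p^p$. Therefore $N(q,p)=\|g\|_p^{1-\lambda}$.

\emph{The extremal functions.} Suppose that equality holds throughout \eqref{eq:chain}. Almost every boundary value of $ab$ then lies in $\{U=G\}$. This set omits $0$, so $ab$ is not constant. Moreover $U\circ(ab)$ is harmonic, so $U$ is harmonic on $(ab)(\D)$; branch values are removable because $U$ is continuous. Thus $ab$ maps $\D$ into $\Omega$. By \eqref{eq:strict}, $ab=\psi\circ J$ with $J$ inner and $J(0)=0$.

By Lemma \ref{lem:G}(ii), equality in the first step of \eqref{eq:chain} means that $|a|=|g\circ J|$ almost everywhere. Since $g\circ J$ is invertible in $H^\infty$, there is an inner function $I$ with
\[
a=I\cdot(g\circ J),\qquad b=(h\circ J)/I .
\]
As $h/z$ is invertible in $H^\infty$, the condition $b\in zH^q$ says that $zI$ divides $J$. Hence $f$ has the form \eqref{eq:extremals}.

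Conversely, for such $I$ and $J$ the last display gives the decomposition of $I\cdot(f_0\circ J)$. This function is extremal because $J$ preserves $m$.

\emph{Uniqueness.} Now let $(g,\varphi,v)$ be any triple with the stated properties. Define $\eta:=\varphi/g$ and $\psi:=v/\eta$. On $\T$ put
\[
x=|g|^2,\quad A=\overline g\varphi,\quad X=|g|^p,\quad Y=|\varphi|^{q'},\quad \tau=\psi/x=v/A .
\]
From \eqref{eq:system} we get $(1+\tau)A=Y$ and $|A|^2(1-|\tau|^2)=XY$. In particular $\rho_0<|\tau|<1$. Since $|A|^2=xY^{2/q'}$, these relations imply
\[
Y=x^Q|1+\tau|^q,\qquad X|1+\tau|^2=Y(1-|\tau|^2),
\]
and hence \eqref{eq:critical}. So $\psi(\T)$ avoids $K$, and on $\T$ we have $x=x_+\circ\psi$ and, by \eqref{eq:eta}, $P\eta=(\partial G_+)\circ\psi$.

It follows that $\psi(z)$ determines $v(z)$ for $z\in\T$. Thus $\psi$ is injective on $\T$, and it maps $\D$ conformally onto a Jordan domain $W$ with piecewise smooth boundary. This domain contains $0$, and therefore contains the connected set $K$. Define $V$ on $\overline W$ by
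\[
V(\psi(z))=C+2P\re\int_0^z\eta\,d\psi .
\]
On $\T$, the functions $V\circ\psi$ and $G_+\circ\psi$ have the same tangential derivative. So $(W,V)$ is a matching pair for a suitable constant $C$. Extend $V$ by $G_+$ outside $W$. Values and gradients agree across $\partial W$, so Green's formula shows that $V$ is subharmonic in $\C$.

We claim that $V\le G$. If not, the compactly supported continuous function $G-V$ has a negative minimum, at $\zeta_1$ say. Lemma \ref{lem:G}(iii), applied to $V+\min(G-V)$, gives $\zeta_1\notin E$. Thus $G=G_+$ near $\zeta_1$, which forces $\zeta_1\in W$. At this point $\partial V=\partial G_+$ and $V>G_+$, contrary to Lemma \ref{lem:key}(i).

Hence $V\le U$. Outside $W$ we have $V=G_+\ge G\ge U$, and the maximum principle gives $V\ge U$ inside $W$ as well. So $V=U$, and $W=\Omega$ because $\Delta G_+>0$. The triple is therefore the one constructed above.

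\emph{The case $q=\infty$.} The substitution
\[
(g,\varphi,v)(z)\longmapsto(\omega\varphi,\omega g,-v)(-z),\qquad \omega=|\varphi(0)|/\varphi(0),
\]
interchanges $p$ and $q'$ in \eqref{eq:system} and respects the normalizations. Thus existence, uniqueness, and starlikeness for the pair $(\infty,p)$ follow from those for the pair $(p',1)$, which satisfies \eqref{eq:range}. By duality,
\[
N:=N(\infty,p)=N(p',1)=\|\varphi\|_1^{1/p}=\|g\|_p .
\]
We still have $f_0=g+\overline{v/\varphi}$, so the functions \eqref{eq:extremals} are extremal.

Conversely, let $f$ be extremal with $\|f\|_\infty=1$, and put $k=|\mathcal Pf|^{p-2}\mathcal Pf$. Then
\[
N\|k\|_{p'}=\langle\mathcal Pf,k\rangle=\langle f,\mathcal Pk\rangle\le\|\mathcal Pk\|_1\le N\|k\|_{p'} .
\]
So $k$ is extremal for the pair $(p',1)$. Hence $\mathcal Pk=cI\cdot(\varphi\circ J)$ with $c,I,J$ as in the theorem, and $f=\mathcal Pk/|\mathcal Pk|$ has the form \eqref{eq:extremals}.
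\end{proof}

\section{Proof of Lemma \ref{lem:G}}\label{sec:G}

We begin with the second derivatives of $F$. This computation is due to Fu and Li \cite[Section 3]{FL}, and we record it without their restriction on $p$. Write $\rho=|\tau|$ and
\[
\kappa:=\frac{1-\rho^2}{|1+\tau|^2}=1-2\re\frac{\tau}{1+\tau},\qquad
B:=\frac{1+\rho^2}{1-\rho^2}+(Q-1)\kappa-P .
\]
At a critical point, differentiation and \eqref{eq:critical} give
\[
\big(F_{xx},\,F_{x\zeta},\,F_{\zeta\bar\zeta}\big)
=Px^{P-2}\Big(B,\ \frac{Q-1}{1+\tau}-\frac{\overline\tau}{1-\rho^2},\ \frac Q{1-\rho^2}\Big).
\]
We also have $2Q-1=PQ(1-\rho_0^2)$ and
\[
(1-\rho^2)\Big|\frac{Q-1}{1+\tau}-\frac{\overline\tau}{1-\rho^2}\Big|^2
=Q(Q-1)\kappa-(Q-1)+\frac{\rho^2}{1-\rho^2}.
\]
Together these yield
\begin{equation}\label{eq:det}
F_{xx}F_{\zeta\bar\zeta}-|F_{x\zeta}|^2
=P^3Q\,x^{2P-4}\,\frac{\rho^2-\rho_0^2}{(1-\rho^2)^2}.
\end{equation}

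It follows that $B>0$ for $\rho>\rho_0$. The same is true for $\rho=\rho_0$. Indeed, $F_{x\zeta}$ vanishes only at $\tau=1-2/q$, and $(1-2/q)^2=1-4/(qq')>\rho_0^2$.

Near a critical point with $B>0$, the critical points form a real-analytic branch over the $\zeta$-plane. Let $G_1(\zeta)$ be the value of $F$ on this branch. Implicit differentiation of $F_x=0$ gives
\begin{equation}\label{eq:laplacian}
\partial\bar\partial G_1=F_{\zeta\bar\zeta}-\frac{|F_{x\zeta}|^2}{F_{xx}}
=P^2Q\,x^{P-2}\,\frac{\rho^2-\rho_0^2}{(1-\rho^2)^2B}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:G}]
(i) The map $\tau\mapsto\zeta(\tau)$ preserves arguments, and by \eqref{eq:critical},
\begin{equation}\label{eq:radial}
\rho\frac{\partial}{\partial\rho}\log|\zeta(\rho e^{i\theta})|=\frac B{Q-P}.
\end{equation}
Since $|1+\tau|^{q-2}(1-\rho^2)\le C(1-\rho)^{\min(1,q-1)}$, we have $x(\tau)\to\infty$ uniformly as $\rho\to1$. So (i) follows from \eqref{eq:laplacian} and \eqref{eq:radial}, with $K$ the union of the segments $[0,\zeta(\tau)]$ over $|\tau|=\rho_0$.

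(ii) For $\zeta\ne0$, $F(x,\zeta)$ tends to $+\infty$ as $x\to0$ and as $x\to\infty$. For $\zeta=0$ it is minimized at $x=1$. So minimizers always exist, and they are critical points. When $\zeta$ is bounded, the critical points stay in a compact subset of $(0,\infty)$, and hence $G$ is continuous. They also satisfy $x\le C(1+|\zeta|)$, which gives $|G|\le C(1+|\zeta|^Q)$.

Let $E$ be the set of $\zeta$ for which some minimizer has $\rho\le\rho_0$. It is compact, it contains $K$, and (ii) holds.

(iii) Suppose that $V\le G$ is subharmonic and $V(\zeta_0)=G(\zeta_0)$, where $F(\cdot,\zeta_0)$ has a minimizer $x_0$ with $\rho\le\rho_0$. We first find a smooth function $G_1\ge G$ near $\zeta_0$ such that $G_1(\zeta_0)=G(\zeta_0)$ and $\Delta G_1<0$ on a small open disc $D$ with $\zeta_0\in\partial D$.

If $\rho=\rho_0$, take the branch in \eqref{eq:laplacian}. By \eqref{eq:radial}, its Laplacian is negative on one side of a smooth curve through $\zeta_0$. If $\rho<\rho_0$, then \eqref{eq:det} is negative, so there is $c\in\C$ with
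\[
F_{xx}|c|^2+2\re(\overline cF_{x\zeta})+F_{\zeta\bar\zeta}<0 .
\]
In this case take $G_1(\zeta)=F\big(x_0+2\re(c(\zeta-\zeta_0)),\zeta\big)$.

The function $w=G_1-V$ is nonnegative near $\zeta_0$. On $D$ it is superharmonic and not identically zero, so it dominates a positive multiple of $\operatorname{dist}(\cdot,\partial D)$ there. For small $\varepsilon$, its mean over $|\zeta-\zeta_0|=\varepsilon$ is thus at least a positive multiple of $\varepsilon$. But the sub-mean-value property of $V$ shows that this mean is $O(\varepsilon^2)$, a contradiction.

(iv) The quantity $(1-\rho^2)B$ is bounded. By \eqref{eq:laplacian} there are $c,R_0>0$ such that $G=G_+$ and $|\zeta|^2\Delta G\ge2c$ for $|\zeta|\ge R_0$. Hence
\[
V_R:=G-c\big(\log^+(R/|\zeta|)\big)^2
\]
is subharmonic for $|\zeta|>R_0$. Put $\gamma=\min_{|\zeta|=2R_0}V_R-1$. If $R$ is large, then $V_R<\gamma$ on $|\zeta|=R_0$ and $\gamma\le G$ on $|\zeta|\le2R_0$. Consider the function equal to $\gamma$ for $|\zeta|\le R_0$, to $\max(\gamma,V_R)$ for $R_0<|\zeta|<2R_0$, and to $V_R$ elsewhere. It is a subharmonic minorant of $G$, and it equals $G$ for $|\zeta|\ge R$.

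Let $U$ be the supremum of all subharmonic minorants. Its upper semicontinuous regularization is again a minorant, so $U$ is subharmonic. It equals $G$ for $|\zeta|\ge R$, and Poisson modification shows that it is harmonic on $\{U<G\}$.

Finally, fix $\varepsilon>0$. For all sufficiently small $a\in\C$, the function $\max\big(U,U(\cdot+a)-\varepsilon\big)$ on $|\zeta|<R+1$, extended by $U$, is a subharmonic minorant of $G$. Thus $U(\cdot+a)\le U+\varepsilon$ on that disc, and $U$ is continuous.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Fix a matching pair $(W,V)$ and put
\[
s:=1-\frac2p,\qquad t:=1-\frac2q,\qquad \delta:=t-s>0 .
\]
Then $(1-s)(1+t)=1-\rho_0^2$, that is,
\begin{equation}\label{eq:st}
st=\rho_0^2+\delta .
\end{equation}

The idea is to extend the quantities in \eqref{eq:identities} harmonically into $W$, and to turn the nonlinear relation among them into an inequality. On $\overline W$ let $\eta=\partial V/P$ and $v=\zeta\eta$, and define $X,Y,A$ by
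\begin{equation}\label{eq:XY}
Y-X=2\re v,\qquad \lambda Y+1-\lambda-X=V,\qquad A=X+\overline v=Y-v .
\end{equation}
In $W$, the functions $\eta,v$ are analytic and $X,Y,A$ are harmonic. On $\partial W$ they agree with the quantities in \eqref{eq:eta} and \eqref{eq:identities}. By the minimum principle, $X$, $Y$, and $\re\eta$ are positive on $\overline W$. Since $|A|^2=XY+|v|^2$, we may define
\[
\rho:=\frac{|v|}{|A|}<1,\qquad L:=-\log(1-\rho^2)=\log\frac{|A|^2}{XY}.
\]

Regard $\rho^2=1-e^{-L}$ as a function of $L\ge0$, and define $y=y(L)\ge0$ by
\[
y(y+\delta)=st\rho^2\quad(\rho\le\rho_0),\qquad\qquad y=\rho^2\quad(\rho\ge\rho_0).
\]
By \eqref{eq:st}, the two definitions agree at $\rho_0$ and $y$ is increasing. Let $\chi(L)$ be the primitive of $y/\rho^2$ that equals $L$ for $\rho\ge\rho_0$. It is $C^1$ and piecewise smooth on $[0,\infty)$, because $y/\rho^2=st/(y+\delta)$ for $\rho\le\rho_0$. Our auxiliary function is
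\[
\Lambda:=\chi(L)+s\log X-t\log Y .
\]

\begin{lemma}\label{lem:Lambda}
The function $\Lambda$ is subharmonic and negative in $W$, and it vanishes on $\partial W$.
\end{lemma}

\begin{proof}
Where $\rho\ge\rho_0$ we have
\begin{equation}\label{eq:Lambda-outer}
\Lambda=\log|A|^2-(1-s)\log X-(1+t)\log Y .
\end{equation}
By \eqref{eq:identities}, $\rho>\rho_0$ and $\Lambda=0$ on $\partial W$. Put
\[
\alpha:=\frac{|A|}{A}\frac{\partial X}{X},\qquad
\beta:=\frac{|A|}{\overline A}\frac{\partial Y}{Y}.
\]
From \eqref{eq:XY} we have $\partial A=\partial X$ and $\partial\overline A=\partial Y$. Therefore
\[
\partial L=\frac{\overline v}{|A|}(\beta-\alpha),\qquad
\partial\bar\partial L=|\alpha|^2+|\beta|^2-2(1-\rho^2)\re(\alpha\overline\beta).
\]
Since $y=\rho^2\chi'$ and $y'=\rho^2\chi''+(1-\rho^2)\chi'$, the chain rule gives
\begin{equation}\label{eq:Levi}
\partial\bar\partial\Lambda=(y-s)|\alpha|^2+(y+t)|\beta|^2+y'|\alpha-\beta|^2
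\end{equation}
off the set $\{\rho=\rho_0\}$. This set has zero area, because $\rho^2$ is real-analytic and vanishes at $0$. As $\Lambda$ is locally $C^{1,1}$, \eqref{eq:Levi} also holds in the sense of distributions.

The Hermitian form in \eqref{eq:Levi} has trace $2y+\delta+2y'>0$. Its determinant is $Z+Z'$, where
\[
Z:=(y-s)(y+t)=y(y+\delta)-st .
\]
For $\rho<\rho_0$ we have $Z=-st\,e^{-L}$, so the determinant is zero. For $\rho>\rho_0$ it equals
\[
\rho^2(\rho^2+\delta)-st+(1-\rho^2)(2\rho^2+\delta)=2\rho^2-\rho^4-\rho_0^2>0 .
\]
Hence $\Lambda$ is subharmonic. It is not constant, since the form is positive definite near $\partial W$ and $\partial Y-\partial X=v'\not\equiv0$. The maximum principle gives $\Lambda<0$ in $W$.
\end{proof}

We also need the first derivatives of \eqref{eq:Lambda-outer}. Set
\begin{gather*}
\Lambda_1:=\frac1A-\frac{1-s}X=\frac1X\Big(s-\frac{\overline v}A\Big),\qquad
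\Lambda_2:=\frac1{\overline A}-\frac{1+t}Y=\frac1Y\Big(\frac{\overline v}{\overline A}-t\Big),\\
M:=-\Lambda_1-\Lambda_2\in\mathbb R .
\end{gather*}
For any numbers $X,Y>0$ and $v\in\C$ with $Y-X=2\re v$, we claim that
\begin{equation}\label{eq:M}
M>0\quad\text{if }\rho\ge\rho_0 .
\end{equation}
Indeed, $(Y-X)^2\le4|v|^2=4XY\rho^2/(1-\rho^2)$, which means that $|Y-X|\le\rho(X+Y)$. Hence
\begin{align*}
2XYM&=(2\rho^2+\delta)(X+Y)-(s+t)(Y-X)\\
&\ge(X+Y)\big(2\rho^2+\delta-|s+t|\rho\big).
\end{align*}
The last factor is positive because, by \eqref{eq:st},
\[
(2\rho^2+\delta)^2-(s+t)^2\rho^2=4\rho^2(\rho^2-\rho_0^2)+\delta^2(1-\rho^2)>0 .
\]

\begin{proof}[Proof of Lemma \ref{lem:key}]
(i) Suppose that $\partial V=\partial G_+$ and $V\ge G_+$ at $\zeta_1\in W\setminus K$. Let $X_1,Y_1,v_1$ be the quantities in \eqref{eq:identities} at $\zeta_1$. By \eqref{eq:XY}, the values of $X,Y,v$ at $\zeta_1$ are $X_1-c$, $Y_1-c$, $v_1$, where
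\[
c=\frac{V(\zeta_1)-G_+(\zeta_1)}{1-\lambda}\ge0 .
\]
Evaluate $\Lambda$ at $(X_1-u,Y_1-u,v_1)$ for $0\le u\le c$. At $u=0$ we have $\Lambda=0$ and $\rho>\rho_0$. As $u$ grows, $XY$ decreases, so $\rho$ increases. Thus \eqref{eq:Lambda-outer} applies throughout, and $d\Lambda/du=M>0$. We conclude that $\Lambda(\zeta_1)\ge0$, contrary to Lemma \ref{lem:Lambda}.

(ii) We first establish regularity at the boundary by the usual construction of a local Schwarz function; compare \cite{HS}. Near $\zeta_0\in\partial W$ write $\partial G_+(\zeta)=H(\zeta,\overline\zeta)$ with $H$ holomorphic in two variables. Since $\Delta G_+>0$, the implicit function theorem solves
\[
H(\zeta,S(\zeta))=\partial V(\zeta)
\]
near $\zeta_0$. The solution $S$ is analytic in $W$, continuous up to $\partial W$, and equal to $\overline\zeta$ on $\partial W$.

Sakai's theorem \cite[Theorem 5.2]{Sak} describes the boundary near any non-isolated boundary point that admits such a function. In a small disc about the point, one of the following occurs:
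\begin{itemize}
\item $W$ is one side of a regular analytic arc;
\item $W$ is one side of an analytic arc with a cusp at that point;
\item $W$ consists of two pieces bounded by tangent regular analytic arcs;
\item the complement of $W$ is contained in an analytic arc.
\end{itemize}
Our area hypothesis excludes isolated points and the last case. So $\partial W$ is locally connected and has finitely many components, none of them a point. Therefore there is a conformal map $\psi$ from a domain $\mathcal D$ bounded by finitely many disjoint circles onto $W$, and it is continuous on $\overline{\mathcal D}$.

The locally defined functions $\psi+S\circ\psi$ and $i(\psi-S\circ\psi)$ are real on $\partial\mathcal D$. By reflection, $\psi$, $S\circ\psi$, and $P\,\eta\circ\psi=H(\psi,S\circ\psi)$ extend analytically across $\partial\mathcal D$.

Pull all our functions back to $\mathcal D$, keeping their names. Near a point of $\partial\mathcal D$ choose a conformal coordinate $w$ in which $\mathcal D$ is $\{\re w<0\}$. From now on, $\partial$ and primes refer to $w$. Differentiating \eqref{eq:XY} gives
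\[
\partial Y-\partial X=v',\qquad (1-t)\partial Y-(1-s)\partial X=\eta\psi'=v'-v\frac{\eta'}\eta .
\]
Hence
\begin{equation}\label{eq:dX}
\delta\,\partial X=v\frac{\eta'}\eta-tv' .
\end{equation}
In particular $X$, $Y$, and $\Lambda$ are smooth up to the boundary near this point. By \eqref{eq:Lambda-outer},
\begin{equation}\label{eq:dLambda}
\partial\Lambda=\Lambda_1\partial X+\Lambda_2\partial Y=-M\,\partial X+\Lambda_2v' .
\end{equation}

On the boundary we have $\Lambda=0$ and $\eta=AX^{s-1}$. Applying the tangential derivative $T=\partial-\bar\partial$ to these identities, we find
\[
M\,TX=\Lambda_2v'-\overline{\Lambda_2v'},\qquad
\frac{\eta'}\eta=\Lambda_1\,TX-\frac{\overline{v'}}A .
\]
Eliminate $TX$ and substitute into \eqref{eq:dX} and \eqref{eq:dLambda}. The result is
\[
\delta\,\partial\Lambda=-\big(t\Lambda_1+s\Lambda_2+\Lambda_1\Lambda_2v\big)v'
+\Big(\Lambda_1\overline{\Lambda_2}+\frac MA\Big)v\overline{v'} .
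\]
Both coefficients simplify. The first expressions for $\Lambda_1,\Lambda_2$ give
\[
\Lambda_1\overline{\Lambda_2}+\frac MA=\frac{(1-s)(1+t)}{XY}-\frac1{|A|^2}=\frac{\rho^2-\rho_0^2}{XY}.
\]
The second expressions, together with $Y-v=A$ and $X+v=\overline A$, give
\begin{align*}
-XY\big(t\Lambda_1+s\Lambda_2+\Lambda_1\Lambda_2v\big)
&=st(X+v-Y)+t\overline v\,\frac{Y-v}A-s\overline v\,\frac{X+v}{\overline A}+\rho^2\overline v\\
&=(\rho^2-st+\delta)\overline v=(\rho^2-\rho_0^2)\overline v .
\end{align*}
We arrive at the boundary identity
\[
\delta\,\partial\Lambda=\frac{2(\rho^2-\rho_0^2)|v|^2}{XY}\,\re\frac{v'}v .
\]

By Lemma \ref{lem:Lambda} and Hopf's lemma, the outward normal derivative $2\re\partial\Lambda$ is strictly positive. Since $\rho>\rho_0$ on the boundary, $\re(v'/v)>0$ there. In other words, $\arg v$ has a positive derivative along each component of $\partial\mathcal D$, oriented with $\mathcal D$ on its left. Each component therefore contributes at least one zero of $v$ in the argument principle.

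But $v=\psi\eta$ has exactly one zero, as $\re\eta>0$. So there is only one boundary component. We may take $\mathcal D=\D$ and $\psi(0)=0$. The choice $w=\log z$ then gives $\re(zv'(z)/v(z))>0$ on $\T$.
\end{proof}

\section{Proof of Corollary \ref{cor:edge}}

\begin{proof}
For $p>1$, the quantities $N$, $r$, and $\rho_0$ are unchanged when $(q,p)$ is replaced by $(p',q')$. So we may assume $q_0<\infty$. Since $q_0\neq2$, the difference $Q-P$ stays away from zero, and all estimates below are uniform.

Put $\varepsilon=\rho_0^2$. We have $B=Q-P$ at $\tau=0$, and $B>0$ for $\rho\ge\rho_0$. Thus $B>0$ on all of $\D$ when $\varepsilon$ is small. By \eqref{eq:radial}, each $F(\cdot,\zeta)$ then has a single critical point, and \eqref{eq:laplacian} applies to $G$ everywhere. Since $\zeta(\tau)=\tau+O(|\tau|^2)$, we get $\Delta G>0$ for $|\zeta|^2\ge2\varepsilon$, and
\[
\partial\bar\partial G=c_0(|\zeta|^2-\varepsilon)+O(\varepsilon^{3/2})\quad\text{for }|\zeta|^2\le4\varepsilon,
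\qquad c_0:=\frac{P^2}{1-\lambda}.
\]

Let $\varepsilon_\pm=\varepsilon\pm C\varepsilon^{3/2}$, where $C$ is a large constant. Define
\[
w_\pm:=\frac{c_0}4\big(2\varepsilon_\pm-|\zeta|^2\big)^2\quad\text{on }D_\pm:=\{|\zeta|^2<2\varepsilon_\pm\},
\]
and $w_\pm:=0$ elsewhere. These functions are $C^1$, and $\partial\bar\partial w_\pm=c_0(|\zeta|^2-\varepsilon_\pm)$ on $D_\pm$. Hence $G-w_+$ is a subharmonic minorant of $G$. Also, $G-w_-$ is superharmonic in $D_-$ and dominates $U$ on $\partial D_-$. Evaluating at the origin, we obtain
\[
-c_0\varepsilon_+^2\le U(0)\le-c_0\varepsilon_-^2 .
\]
Finally, $c_0/(1-\lambda)=r^2/4$, so \eqref{eq:normU} gives $N(q,p)^r=1+r^2\varepsilon^2/4+O(\varepsilon^{5/2})$. Taking $r$th roots completes the proof.
\end{proof}

\end{document}
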